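# Exact visibility and maximum distance for quantum communication through any number of entanglement-swapping operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve exactly the Khalique–Sanders model of a quantum relay with $N$ entanglement-swapping stations, parametric down-conversion sources, losses, and threshold detectors with dark counts. No photon-number truncation is made. The visibility follows from $O(N^2)$ arithmetic operations, whereas earlier exact methods require exponentially many. We prove a hyperbolic-secant law for the visibility, with explicit error bounds for every $N$. We then determine the maximum distance at a prescribed visibility, optimized over $N$ and source brightness. For bounded brightness this distance is finite and grows as the inverse square root of the dark-count probability, with a sharp constant. The same law holds at unrestricted brightness, for visibility thresholds above $1/2$, if double clicks are retained. If they are discarded, sufficiently bright sources give visibility near unity at any distance.

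## I. Introduction

A quantum relay extends the reach of entanglement by concatenating entanglement-swapping operations [1]. With parametric down-conversion (PDC) sources, two kinds of false coincidence compete. Bright sources emit multiple pairs, and dim sources are overwhelmed by dark counts. Both effects accumulate along the chain.

Building on Refs. [2,3], Khalique and Sanders [4] modelled these effects for any number $N$ of stations. Their nested sums were evaluated for $N\le3$, with at most three photons per mode, and were later applied to key distribution [5]. From these three cases they conjectured that the achievable distance saturates as $N$ grows.

Takeoka, Jin and Sasaki [6] removed the truncation by using Gaussian characteristic functions. The cost of their method is exponential in $N$, and they treated up to five Bell measurements. Guha *et al.* [7] analysed long chains exactly for single-pair sources and numerically for sources with double pairs. Chahine, Nemitz and Lekki [8] obtained the fidelity at any length to first order in the pair probability, without dark counts. They found that errors grow quadratically with length and proposed alternating measurement bases as a remedy. Mirzaei Ghormish and Camacho [9] treated alternating analyzers to all orders, for lossy chains of three and four sources and for longer lossless chains. To our knowledge, neither an efficient exact solution of the model of Ref. [4] nor its maximum distance has been obtained.

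Here we obtain both. Our starting point is the known expansion of click probabilities in no-click probabilities [6,10]. We observe that the two polarizations close the chain into a ring, and that each no-click term cuts this ring. The resulting sum over gaps resembles the renewal structure of one-dimensional loop clusters [11], although we use no result from that theory. It equals the trace of a power of a single operator, whose spectrum we control for all parameters.

Section II specifies the resources, and Sec. III derives the exact coincidence probability. Section IV treats long chains. Section V compares with earlier visibilities and settles the saturation conjecture, and Sec. VI concludes. The longer derivations are in the appendices. All quoted numbers are substitutions into closed formulas.

## II. Resources

We adopt the sources, detectors and channels of Ref. [4]. After recalling them, we introduce the combinations of parameters that govern the solution.

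### A. Sources

The relay has $M=2N$ identical sources and $2N-1$ Bell measurements. In each polarization, H and V, a source emits the two-mode squeezed state

$$
\sqrt{1-\lambda}\sum_{k\ge0}\lambda^{k/2}|k,k\rangle,\qquad \lambda=\tanh^2\chi,\quad 0<\chi<\infty. \tag{1}
$$

Phases are absorbed into the modes. There are $n=4N$ such squeezers.

### B. Detectors

A threshold detector has net efficiency $\eta\in(0,1]$ and dark-count probability $\wp\in[0,1)$. On a mode with number operator $\hat\nu$, its no-click operator is [2,4]

$$
r\tau^{\hat\nu},\qquad r=1-\wp,\quad \tau=1-\epsilon,\quad \epsilon=r\eta. \tag{2}
$$

### C. Transmission losses

The distance $\ell$ is divided into $n$ equal source-to-detector arms. Let $\eta_0$ be the intrinsic efficiency, $\alpha_0$ the fixed loss in dB, and $\alpha$ the fibre loss in dB/km. Then

$$
\ell=n\ell_0\ln(\bar\eta/\eta),\qquad \bar\eta=\eta_010^{-\alpha_0/10},\qquad \ell_0=\frac{10}{\alpha\ln10}. \tag{3}
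$$

### D. Parameters

Define $\theta>0$ and $c\in(0,1)$ by

$$
\cosh\theta=\frac{1-\lambda\tau}{\epsilon\sqrt\lambda},\qquad c=r\sqrt{\frac{1-\lambda}{1-\lambda\tau^2}}, \tag{4}
$$

and abbreviate

$$
x=e^{-\theta},\quad q=x^2,\quad X=x^n,\quad h=\frac1c-1,\quad g=h\cosh\theta,\quad \gamma=\operatorname{arsinh}g. \tag{5}
$$

Direct substitution gives

$$
\sinh^2\theta=\frac{(1-\lambda)(1-\lambda\tau^2)}{\epsilon^2\lambda},\qquad 1+h=\frac{\sqrt{1+y}}{r},\qquad y=\frac{\lambda\epsilon(2-\epsilon)}{1-\lambda}. \tag{6}
$$

Since $c/\tanh\theta=r(1-\lambda\tau)/(1-\lambda\tau^2)\le1$, we have

$$
c\le\tanh\theta,\qquad h\ge\frac{2q}{1-q}. \tag{7}
$$

For small $\chi$ and $\wp$,

$$
h\simeq\wp+\frac{\eta(2-\eta)\chi^2}{2},\qquad g\simeq\frac{(2-\eta)\chi}{2}+\frac{\wp}{\eta\chi}. \tag{8}
$$

The two terms of $g$ describe multiple pairs and dark counts, respectively.

## III. Concatenated stations as a ring

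We first define the measured visibility. We then rearrange the set-up as a ring and sum its coincidence probability exactly.

### A. Multi-photon coincidence visibility

Each Bell measurement mixes two neighbouring beams on a balanced beam splitter and resolves polarization. It succeeds when exactly one H detector and exactly one V detector click. This rule includes the singlet records of Ref. [4]. We fix one successful record at every Bell measurement.

The end parties, Alice and Bob, each measure a pair of modes $(a_{\rm H}\pm e^{i\phi}a_{\rm V})/\sqrt2$. The rotator setting $\pi/2$ used in Ref. [4] is of this form. Let $Q$ be the probability of a complete record with exactly one click at each end. The visibility $V$ is the contrast $(Q_{\max}-Q_{\min})/(Q_{\max}+Q_{\min})$ of its fringe.

This definition discards double clicks at the ends. Key distribution instead assigns a random bit to each double click [5,12]. We write $\widetilde V$ for the contrast under that rule, conditioned on at least one click at each end. Random bits add to the denominator only, so $\widetilde V\le V$.

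### B. Closing the chain

Each Bell measurement separates into an H half and a V half. Start at Alice, follow the H halves to Bob, and return along the V halves. This gives a ring of $n$ nodes joined by the $n$ squeezers.

Every node, including Alice and Bob, mixes two modes in a balanced way. One of its detectors clicks and the other stays silent. Its measurement operator is therefore

$$
E_j=r(F_j-rG_j),\qquad F_j=\tau^{\hat\nu_{j,\rm silent}},\qquad G_j=\tau^{\hat\nu_{j,\rm silent}+\hat\nu_{j,\rm click}}. \tag{9}
$$

The operator $G_j$ depends only on the total photon number at the node. It is thus a product over the two *input* modes, and it cuts the ring at $j$.

All optical phases will enter through one total phase $\Phi$ around the ring. Exchanging the clicking and silent detectors at any node shifts $\Phi$ by $\pi$. The maximum and minimum counts of Ref. [4] correspond to $\Phi=0$ and $\Phi=\pi$.

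### C. Coincidence probabilities for $N$ stations

On the space of square-summable sequences, with basis $|0\rangle,|1\rangle,\dots$, define

$$
A=D-c|d\rangle\langle d|,\qquad D=\sum_{m\ge0}q^m|m\rangle\langle m|,\qquad |d\rangle=\sum_{m\ge0}x^m|m\rangle. \tag{10}
$$

This operator is self-adjoint, of trace class, and independent of $N$ at fixed $\eta$.

**Theorem 1.** *For every $N\ge1$ and all parameters, with $\kappa=c(1-q)$,*

$$
Q(\Phi)=\kappa^n\left[\operatorname{Tr}A^n-\frac1{1-X^2}+\frac1{1-2X\cos\Phi+X^2}\right], \tag{11}
$$

*and hence*

$$
\boxed{\ \frac1V=X+\frac{(1-X^2)^2}{2X}\operatorname{Tr}A^n.\ } \tag{12}
$$

*The trace equals $t_n+(1-X^2)^{-1}$, where*

$$
t_k=ka_k+\sum_{j=1}^{k-1}a_jt_{k-j},\qquad a_k=-\frac{c}{1-q^k}. \tag{13}
$$

*Thus $Q$ and $V$ require $O(N^2)$ arithmetic operations.*

*Proof.* Expand $\prod_jE_j$ according to the set $S$ of nodes at which $G_j$ is chosen. The Gaussian identity (A1) of Appendix A gives

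$$
Q(\Phi)=(2c\sinh\theta)^n\sum_S\left(\frac{-c}{2\sinh\theta}\right)^{|S|}\frac1{\det(2\cosh\theta-J_{S^c})}. \tag{14}
$$

Here $J$ is the Hermitian adjacency matrix of the ring. Its nonzero entries have unit modulus, and their product around the ring is $e^{\pm i\Phi}$. The subscript denotes restriction to the complement of $S$.

For $S=\varnothing$, the eigenvalues of $J$ are $2\cos[(2\pi k+\Phi)/n]$. The determinant is $2\cosh n\theta-2\cos\Phi$, which yields the last term of Eq. (11).

For $S\ne\varnothing$, the determinant factors over the gaps between consecutive elements of $S$. A gap of length $k$ leaves a path of $k-1$ nodes. Its determinant obeys $\Delta_{k+1}=2\cosh\theta\,\Delta_k-\Delta_{k-1}$, with $\Delta_0=0$ and $\Delta_1=1$, so

$$
\frac1{\Delta_k}=\frac{\sinh\theta}{\sinh k\theta}=\frac{2x^k\sinh\theta}{1-q^k}. \tag{15}
$$

There are $|S|$ gaps, with total length $n$, and $2cx\sinh\theta=\kappa$. The nonempty sets therefore contribute $\kappa^nt_n$, where

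$$
t_n=\sum_{S\ne\varnothing}\ \prod_{\text{gaps }k}a_k. \tag{16}
$$

Now $a_k=-c\langle d|D^{k-1}|d\rangle$. Expanding $\operatorname{Tr}A^n$ according to the positions of its rank-one factors gives $\operatorname{Tr}D^n+t_n$. Since $\operatorname{Tr}D^n=(1-X^2)^{-1}$, Eq. (11) follows. Forming the contrast between $\Phi=0$ and $\Phi=\pi$ gives Eq. (12).

Finally, classify the sets in Eq. (16) by the gap containing one fixed edge. A gap of length $k$ can do so in $k$ ways, and the rest of the ring is an arbitrary sequence of gaps. With $a(z)=\sum_ka_kz^k$, this gives $\sum_kt_kz^k=za'(z)/[1-a(z)]$, which is Eq. (13). ∎

Appendix C derives the corresponding exact formulas for $\widetilde V$ and for measurements in the H/V basis.

## IV. Solution for long chains

Equation (12) reduces the dependence on $N$ to the spectrum of $A$. We locate this spectrum and use it to treat dim and bright sources.

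### A. Spectrum

Every component of $|d\rangle$ is nonzero, so no $q^m$ is an eigenvalue of $A$. Its nonzero eigenvalues $s$ have eigenvectors $(D-s)^{-1}|d\rangle$ and are the solutions of

$$
f(s):=\sum_{m\ge0}\frac{q^m}{q^m-s}=\frac1c. \tag{17}
$$

The function $f$ increases from $0$ to $\infty$ on the negative axis. It increases from $-\infty$ to $\infty$ on each interval $(q^{m+1},q^m)$, and it is negative for $s>1$. Hence there is one negative eigenvalue $s_-$ and one eigenvalue $s_m$ in each such interval.

Write $s_0=xe^{\gamma_+}$ and $s_-=-xe^{-\gamma_-}$. Appendix B shows that $0<\gamma_+<\theta$ and $\gamma_->0$. Because $n$ is even, Eq. (12) becomes

$$
\frac1V=X+\frac{(1-X^2)^2}{2}\left(e^{n\gamma_+}+e^{-n\gamma_-}+\rho\right),\qquad 0\le\rho\le\frac X{1-X^2}, \tag{18}
$$

where $\rho=\sum_{m\ge1}(s_m/x)^n$.

### B. Hyperbolic-secant law

**Theorem 2.** *At any fixed $\chi$, $\eta$ and $\wp$, the visibility satisfies $V\sim2e^{-n\gamma_+}$ as $N\to\infty$, with $\gamma-h\le\gamma_+\le\gamma$. If $h\le1/5$, then for every $N$*

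$$
(1-h)^{n+1}\cosh n\gamma\ \le\ \frac1V\ \le\ \cosh n\gamma+h^2. \tag{19}
$$

*Proof.* The asymptotic form follows from Eq. (18). Appendix B proves the bounds on $\gamma_+$ and, for $h\le1/5$,

$$
(1-h)e^{\pm\gamma}\le e^{\pm\gamma_\pm}\le e^{\pm\gamma}. \tag{20}
$$

Equation (7) gives $X\le q^2\le h^2/4$. Hence $3X/2\le h^2$ and $(1-X^2)^2\ge1-h$. Inserting these bounds into Eq. (18) proves Eq. (19). ∎

Thus $V\simeq\operatorname{sech}(4N\gamma)$, with relative error $O(Nh)$ when $Nh$ is small. For long arms $h$ is much smaller than $\gamma$, so the law remains accurate far beyond first-order perturbation theory.

### C. Bright sources

**Theorem 3.** *For all parameters, $V\ge\operatorname{sech}n\theta$. If the parameters vary so that $\theta\to0$ and $n\theta\to\xi\in(0,\infty)$, then $V\to\operatorname{sech}\xi$.*

*Proof.* Since $0\le E_j\le rF_j$, the probability $Q$ is at most its $S=\varnothing$ term. Thus $t_n\le0$, and Eq. (12) gives $1/V\le\cosh n\theta$.

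Write $s_m=q^{m+\delta_m}$ with $0<\delta_m<1$. Appendix B shows that $\delta_m\to0$ as $\theta\to0$ for each fixed $m$, uniformly in $c$. All terms of $\operatorname{Tr}A^n$ are nonnegative, so Fatou's lemma gives $\liminf\operatorname{Tr}A^n\ge(1-e^{-2\xi})^{-1}$. Equation (12) then gives $\liminf1/V\ge\cosh\xi$. ∎

By Eq. (6), $\theta\to0$ as $\chi\to\infty$. The visibility therefore returns to unity at high brightness, for any fixed $N$, $\ell$ and $\wp$.

This revival does not certify entanglement. It occurs even for $\eta\le\wp/r$, where the noisy detection channel breaks entanglement and $\widetilde V\le1/2$ (Appendix C). Semenov and Vogel [13] identified a related artefact of discarding double clicks for a single source.

## V. Discussion

We now compare our solution with the earlier calculations and then optimize the communication distance.

### A. Comparing visibility

For $\chi^2=0.06$, $\eta=0.04$ and $\wp=10^{-5}$, we have $h\approx0.00241$ and $\gamma\approx0.2345$. Equation (19) then encloses the exact visibility as follows.

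| $N$ | Bounds from Eq. (19) | Truncated value [4] |
|---|---|---|
| 1 | 0.678–0.688 | 0.70 |
| 2 | 0.299–0.306 | 0.32 |
| 3 | 0.119–0.124 | 0.16 |

The truncated values lie above ours, consistent with the observation in Ref. [4] that truncation raises the visibility.

For $\wp=0$, large $N$ and $N\chi\ll1$, the law reduces to $1-V\simeq2(2-\eta)^2N^2\chi^2$. This is the quadratic growth identified in Ref. [8]. Equation (19) continues it into the exponential regime and includes dark counts.

### B. Achievable distances

The exact visibility never vanishes, so a distance must refer to a threshold $V_0\in(0,1)$. The usual Bell threshold is $V_0=1/\sqrt2$.

Let $\ell_{\max}$ be the supremum of the distances at which $V\ge V_0$ for some $N\ge1$ and some $\chi\le\chi_{\max}$. Let $\widetilde\ell_{\max}$ be the corresponding supremum for $\widetilde V$, with no restriction on $\chi$. Put

$$
\xi_0=\operatorname{arcosh}(1/V_0),\qquad \omega=\min\{2\wp,\ \operatorname{sech}^2\chi_{\max}\},
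$$

and let $\eta_\circ$ be the unique solution in $(0,\bar\eta)$ of

$$
\ln(\bar\eta/\eta_\circ)=2-\eta_\circ. \tag{21}
$$

**Theorem 4.** *Fix $V_0$, $\bar\eta$ and $\ell_0$.*

*(a) If $\wp>0$ and $\chi_{\max}<\infty$, only finitely many $N$ can reach $V_0$, and $\ell_{\max}$ is finite. As $\wp\to0$,*

$$
\boxed{\ \ell_{\max}=[1+o(1)]\,\ell_0\,\xi_0\sqrt{\frac{\eta_\circ(2-\eta_\circ)}{\omega}}.\ } \tag{22}
$$

*Here $\chi_{\max}$ may depend on $\wp$, provided it stays bounded away from zero.*

*(b) If $\chi$ is unrestricted, then $\ell_{\max}=\infty$.*

*(c) If $V_0>1/2$, all conclusions of (a) hold for $\widetilde\ell_{\max}$, with $\omega=2\wp$.*

Appendix D gives the proof. The saturation conjectured in Ref. [4] therefore holds under any fixed bound on brightness, and it holds without such a bound when double clicks are retained and $V_0>1/2$. It fails if double clicks are discarded and brightness is unrestricted. In cases (a) and (c), a chain with too many stations misses the threshold even at zero length.

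When $\omega=2\wp$, the distance (22) is attained asymptotically by

$$
\eta=\eta_\circ,\qquad \chi^2\simeq\frac{2\wp}{\eta_\circ(2-\eta_\circ)},\qquad N\simeq\frac{\xi_0}4\sqrt{\frac{\eta_\circ}{2\wp(2-\eta_\circ)}}. \tag{23}
$$

Each arm is then $2-\eta_\circ$ attenuation lengths long, independently of the threshold and of the dark-count probability.

The hardware of Ref. [4] has $\eta_0=0.70$, $\alpha_0=4$ dB, $\alpha=0.25$ dB/km and $\wp=10^{-5}$. At the Bell threshold, Eqs. (21)–(23) give $\eta_\circ\approx0.039$, $\chi\approx0.016$ and $N\approx7$, with a leading-order distance of about 950 km. Without any asymptotic approximation, Eq. (19) gives $0.711<V<0.713$ for $N=7$, $\chi=0.016$ and $\ell=940$ km.

These distances express a limit on visibility and do not imply a usable rate. In the last example, each complete record has probability below $10^{-96}$.

## VI. Conclusions

We have reduced the concatenated-swapping model of Ref. [4], including all photon numbers, losses and dark counts, to a scalar recursion of quadratic cost. The same solution yields a hyperbolic-secant law with explicit errors. It also settles the saturation conjecture and gives the sharp $\wp^{-1/2}$ law for the maximum distance.

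The distance law assumes identical, equally spaced, mode-matched sources and Bell measurements in a common basis. Alternating analyzers [8,9] do not form the ring used here, and their maximum distance remains open.

## Appendix A: Gaussian expectation values

Consider $m$ squeezers, labelled by the coordinates of $\mathbb C^m$. Each sends one mode to an even node and the other to an odd node. At node $j$, describe the clicking mode by a unit vector $u_j\in\mathbb C^m$, complex conjugated if $j$ is odd. Vectors at nodes of equal parity have disjoint supports.

Let $J_{jk}=2u_j^\dagger u_k$ for $j\ne k$, and $J_{jj}=0$. We show that, for any set $T$ of nodes,

$$
\Big\langle\prod_{j\in T}F_j\prod_{j\notin T}G_j\Big\rangle
=\Big(\frac cr\Big)^{2m}\Big(\frac{2r\sinh\theta}{c}\Big)^{|T|}\frac1{\det(2\cosh\theta-J_T)}. \tag{A1}
$$

Let $\Gamma(K)$ act as $K^{\otimes k}$ on the $k$-photon subspace. It obeys $\Gamma(K)\Gamma(K')=\Gamma(KK')$ and $\Gamma(K)^{\mathsf T}=\Gamma(K^{\mathsf T})$. Also, $\operatorname{Tr}\Gamma(K)=1/\det(1-K)$ when $\|K\|<1$.

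The operator $F_j$ gives weight $\tau+\epsilon=1$ to each photon in the clicking mode and weight $\tau$ to each photon in the silent mode. The operator in Eq. (A1) is therefore $\Gamma(K_e)\otimes\Gamma(K_o^{\mathsf T})$, with

$$
K_e=\tau+\epsilon U_eU_e^\dagger,\qquad K_o=\tau+\epsilon U_oU_o^\dagger.
$$

The columns of $U_e$ and $U_o$ are the vectors $u_j$ at the even and odd nodes of $T$. By Eq. (1), the expectation value is

$$
(1-\lambda)^m\operatorname{Tr}\Gamma(\lambda K_eK_o)=\frac{(1-\lambda)^m}{\det(1-\lambda K_eK_o)}. \tag{A2}
$$

Introduce the block matrices

$$
H=\begin{pmatrix}1&-\tau\sqrt\lambda\\-\tau\sqrt\lambda&1\end{pmatrix},\quad
U=\begin{pmatrix}U_e&0\\0&U_o\end{pmatrix},\quad
W=\begin{pmatrix}0&U_e^\dagger\\U_o^\dagger&0\end{pmatrix}.
$$

A Schur complement and the determinant lemma give

$$
\det(1-\lambda K_eK_o)=\det(H-\epsilon\sqrt\lambda\,UW)=(1-\lambda\tau^2)^m\det(1-\epsilon\sqrt\lambda\,WH^{-1}U).
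$$

Since $WH^{-1}U=(\tau\sqrt\lambda+J_T/2)/(1-\lambda\tau^2)$, we obtain

$$
1-\epsilon\sqrt\lambda\,WH^{-1}U=\frac{\epsilon\sqrt\lambda}{2(1-\lambda\tau^2)}(2\cosh\theta-J_T)=\frac{c}{2r\sinh\theta}(2\cosh\theta-J_T).
$$

This proves Eq. (A1).

On the ring, $u_j=(e_{j-1}+e^{i\phi_j}e_j)/\sqrt2$, where the $e_j$ are coordinate vectors. Thus $J_{j,j+1}=e^{-i\phi_j}$ and $\Phi=\sum_j\phi_j$.

## Appendix B: Eigenvalue bounds

Combining the terms $m=0$ and $m=1$ of Eq. (17) gives

$$
f(xe^z)-1=\frac{\sinh z}{\cosh\theta-\cosh z}-R_+(z),\qquad |z|<\theta, \tag{B1}
$$

$$
f(-xe^{-z})-1=\frac{\sinh z}{\cosh\theta+\cosh z}+R_-(z),\qquad z\in\mathbb R, \tag{B2}
$$

where

$$
R_\pm(z)=\sum_{m\ge2}\frac1{e^{(2m-1)\theta\pm z}\mp1}>0.
$$

Both expressions increase with $z$. They equal $h$ at $z=\gamma_+$ and $z=\gamma_-$, respectively. Equation (7) implies

$$
R_-(z)\le\frac{e^zx^3}{1-q}\le\frac{e^zxh}2. \tag{B3}
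$$

Both expressions are thus below $h$ at $z=0$, so $\gamma_\pm>0$. Also $\gamma_+<\theta$, because $s_0<1$.

**Largest eigenvalue.** Equation (B1) gives

$$
\sinh\gamma_+=[h+R_+(\gamma_+)](\cosh\theta-\cosh\gamma_+)\ \ge\ h(\cosh\theta-\cosh\gamma_+). \tag{B4}
$$

For $z\ge0$,

$$
(\cosh\theta-1)R_+(z)\le\frac{(1-x)^2}{2x}\,\frac{x^3}{(1-x^2)(1-x^3)}\le\frac q2\le h.
$$

Hence $\sinh\gamma_+\le h(\cosh\theta-1)+h=g$, so $\gamma_+\le\gamma$. Convexity and Eq. (B4) then give

$$
(\gamma-\gamma_+)\cosh\gamma_+\le\sinh\gamma-\sinh\gamma_+\le h\cosh\gamma_+.
$$

Thus $\gamma_+\ge\gamma-h$, which proves the upper-sign case of Eq. (20).

**Negative eigenvalue.** Suppose $h\le1/5$. Equation (B2) gives $\sinh\gamma_--h\cosh\gamma_-\le g$. Since $(1-h)^{-1}\ge1+h$,

$$
\sinh[\gamma_-+\ln(1-h)]\le\sinh\gamma_--h\cosh\gamma_-\le\sinh\gamma.
$$

Therefore $e^{-\gamma_-}\ge(1-h)e^{-\gamma}$.

For the opposite bound, Eq. (7) gives $q\le1/11$. Using $\cosh\gamma\le1+g$, we find

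$$
x(\cosh\theta+\cosh\gamma)\le x+\tfrac12(1+h)(1+q)<1.
$$

Equation (B3) now yields

$$
R_-(\gamma)\le xh\cosh\gamma\le\frac{h\cosh\gamma}{\cosh\theta+\cosh\gamma}.
$$

Because $\sinh\gamma=h\cosh\theta$, expression (B2) is at most $h$ at $z=\gamma$. Hence $\gamma_-\ge\gamma$, completing Eq. (20).

**Limit $\theta\to0$.** For $s_m=q^{m+\delta_m}$, Eq. (17) gives

$$
0<\sum_{k\ge0}\frac1{1-q^{m+\delta_m-k}}\le(m+1)\left(1+\frac1{2\theta\delta_m}\right)-\sum_{j\ge1}\frac1{e^{2\theta j}-1}.
$$

For the terms $k\le m$ we used $(1-e^{-z})^{-1}\le1+1/z$. The last sum is at least its integral over $[1,\infty)$, which is $-\ln(1-q)/(2\theta)$. Consequently

$$
(m+1)(2\theta+1/\delta_m)\ge-\ln(1-q).
$$

Thus $\delta_m\to0$, uniformly in $c$. In particular, $\gamma_+/\theta=1-2\delta_0\to1$.

## Appendix C: Retaining double clicks

### 1. Exact formula

Consider a single polarization. Let $Z_{uv}$ be the joint probability of its heralding record and end outcomes $u,v\in\{0,1\}$, where $1$ denotes a click. Define

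$$
|\tilde d\rangle=\sum_m(-x)^m|m\rangle,\qquad |w_0\rangle=\sqrt c\,|d\rangle,\qquad |w_1\rangle=\frac{|\tilde d\rangle}{\sqrt c}-\sqrt c\,|d\rangle.
$$

We claim that

$$
Z_{uv}=\kappa^M\langle w_u|A^{M-1}|w_v\rangle. \tag{C1}
$$

Each end now has only one mode. Equation (A1) still applies, with $F_j=1$ at an end and a matrix element of modulus $\sqrt2$ on the adjacent edge.

The path recurrence gives determinant $2\cosh k\theta$ for a segment of length $k$ between an uncut end and a cut. It gives $4\sinh\theta\sinh M\theta$ for the wholly uncut chain. Moreover,

$$
\langle\tilde d|D^{k-1}|d\rangle=\frac1{1+q^k},\qquad \langle\tilde d|D^{k-1}|\tilde d\rangle=\frac1{1-q^k}.
$$

Suppose $e$ ends carry the identity and the others carry the no-click operator $rG_j$. Collecting factors as in Theorem 1 gives $\kappa^Mc^{1-e}$ times a matrix element of $A^{M-1}$. This element has $\tilde d$ at each identity end and $d$ at each no-click end. A click is the identity minus a no-click, which proves Eq. (C1).

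The operator for at least one click does not depend on the analyzer basis. The joint probability of the herald and at least one click at each end is therefore

$$
P=2Z_{00}Z_{11}+2Z_{01}^2+4Z_{01}Z_{11}+Z_{11}^2.
$$

Randomly assigned bits contribute no correlation, so

$$
\widetilde V=\frac{2[Q(0)-Q(\pi)]}{P}=\frac{8\kappa^nX}{(1-X^2)^2P}. \tag{C2}
$$

The single-click visibility in the H/V basis is likewise $|Z_{01}^2-Z_{00}Z_{11}|/(Z_{01}^2+Z_{00}Z_{11})$.

### 2. Dim sources

Suppose $g\to0$ and $ng\to\xi\in(0,\infty)$. Equation (7) gives $x\le g$, and $h=g/\cosh\theta\le2xg$. Thus $x\to0$, $c\to1$, $(1-c)/x\to0$ and $nh\to0$. In norm,

$$
\frac Ax\to-|0\rangle\langle1|-|1\rangle\langle0|,\qquad |w_0\rangle\to|0\rangle,\qquad \frac{|w_1\rangle}{2x}\to-|1\rangle.
$$

The eigenvectors for $s_0$ and $s_-$ therefore tend to $(|0\rangle-|1\rangle)/\sqrt2$ and $(|0\rangle+|1\rangle)/\sqrt2$, respectively. Equation (20) gives $(M-1)\gamma_\pm\to\xi/2$, and all other eigenvalues of $A/x$ lie in $[0,x]$. Since $M-1$ is odd,

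$$
\frac{(xZ_{00},\ Z_{01},\ Z_{11}/x)}{(\kappa x)^M}\to\left(\sinh\frac\xi2,\ 2\cosh\frac\xi2,\ 4\sinh\frac\xi2\right).
$$

It follows that $P/(\kappa^nX)\to8\cosh\xi$, so

$$
\widetilde V\to\operatorname{sech}\xi. \tag{C3}
$$

### 3. Bright sources

Let $\psi_s=(D-s)^{-1}d$ be the unnormalized eigenvector for $s$. Equation (17) gives

$$
\sqrt c\,\langle\psi_s|w_1\rangle=\sum_{m\ge0}\frac{(-1)^mq^m}{q^m-s}-1. \tag{C4}
$$

For $s=s_0$, the terms with $m\ge1$ alternate, decrease in magnitude and begin with a positive term. Expression (C4) is therefore at least $s_0/(1-s_0)\ge x/(1-s_0)$.

Since $s_0>x$, for $m\ge1$ we have

$$
\frac{q^m}{(s_0-q^m)^2}\le\frac{1}{4x\sinh^2[(2m-1)\theta/2]}\le\frac1{x(2m-1)^2\theta^2}.
$$

Together with $1-s_0<\theta$, this gives $\|\psi_{s_0}\|^2\le[1+\pi^2/(8x)]/(1-s_0)^2$.

For $s=s_-$, the alternating sum in Eq. (C4) lies in $[0,1]$, so the whole expression has modulus at most $1$. Also $\|\psi_{s_-}\|^2\ge1/[4(1-q)]$.

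Only $s_-$ contributes negatively to $Z_{11}$, and $|s_-|<x<s_0$. Hence

$$
Z_{11}\ge\frac{\kappa^Mx^{M-1}}c\left[\frac{x^2}{1+\pi^2/(8x)}-4(1-q)\right].
$$

The bracket exceeds $1/3$ when $\theta$ is below an absolute constant. In that range, $P\ge Z_{11}^2$ and $c\le\theta$ yield

$$
\widetilde V\le\frac{72\,\theta^2}{(1-e^{-2n\theta})^2}\le72\left(\theta+\frac1{2n}\right)^2. \tag{C5}
$$

### 4. Very low efficiency

We use two published results.

1. A single-mode attenuator of transmissivity $\eta$ that adds $N_0$ thermal photons breaks entanglement when $N_0\ge\eta$ [14].
2. Ideal threshold detection in either of two mutually unbiased polarization bases, with double clicks assigned randomly, has a squashing model [12]. It is equivalent to one fixed channel onto a qubit and a vacuum flag, followed by the corresponding Pauli measurement.

Equation (2) describes such an attenuator, with $N_0=\wp/r$, followed by an ideal detector. Indeed, both descriptions give no-click probability $re^{-r\eta|\beta|^2}$ for every coherent state $|\beta\rangle$. Identical attenuators on the two polarizations commute with the analyzer.

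For $\eta\le\wp/r$, the squashed two-qubit state is therefore separable. It obeys $|\langle\sigma_x\otimes\sigma_x\rangle|+|\langle\sigma_y\otimes\sigma_y\rangle|\le1$ in any local frames. Both analyzer phases can be shifted by $\pm\pi/2$ with $\Phi$ unchanged, so both correlators can be chosen to have modulus $\widetilde V$. Thus

$$
\eta\le\wp/r\quad\Longrightarrow\quad\widetilde V\le\tfrac12. \tag{C6}
$$

## Appendix D: Maximum distance

Part (b) of Theorem 4 follows from Theorem 3. We now prove (a) and (c).

### 1. Bounds valid at every brightness

The Cauchy–Schwarz inequality gives $\sqrt{1+y}\ge r+\sqrt{(1-r^2)y}$. By Eq. (6), $h\ge\sqrt{2\wp y}$.

We also have $\cosh\theta\ge(1-\lambda)/(\epsilon\sqrt\lambda)$, $(1-\lambda\tau^2)/\lambda\ge1-\tau^2$ and $\epsilon\le\eta$. These imply

$$
\sinh\theta\ge\sqrt{(1-\lambda)\frac{2-\eta}\eta},\qquad g\ge\sqrt{2\wp(1-\lambda)\frac{2-\eta}\eta}. \tag{D1}
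$$

Using instead $h\ge\sqrt{1+y}-1\ge y/(2+h)$ gives

$$
g\ge\frac{\sqrt\lambda}{2+h}. \tag{D2}
$$

Call a choice of parameters admissible if $V\ge V_0$. Since $X\le e^{-n\gamma_+}$, Eq. (18) gives

$$
\frac1{V_0}\ge\frac12(1-e^{-2n\gamma_+})^2e^{n\gamma_+}.
$$

Thus every admissible choice satisfies

$$
n\gamma_+\le C_0, \tag{D3}
$$

where $C_0$ depends only on $V_0$.

Under the brightness bound, $1-\lambda\ge\omega$. There is then a constant $k>0$, depending only on $V_0$, such that every admissible choice satisfies

$$
\eta\ge k\omega^2. \tag{D4}
$$

Otherwise, along a sequence with $\eta/\omega^2\to0$, Eq. (D1) would force both $\theta$ and $g$ to diverge. As $\gamma_+\le C_0/4$, this contradicts Eq. (B4).

### 2. Two alternatives for long chains

Take any admissible sequence with $n\to\infty$. By Eq. (D3), $\gamma_+\to0$. Equations (7) and (B4) then exclude a finite positive limit point of $\theta$. After passing to a subsequence, one of two cases holds.

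*Dim case: $\theta\to\infty$.* Equation (B4) gives $g\le[1+o(1)]\gamma_+$. Hence $g\to0$, $ng$ is bounded, and $nh=ng/\cosh\theta\to0$. Theorem 2 implies $ng\le\xi_0+o(1)$, and Eq. (D2) implies $\lambda\to0$. Equation (D1) now yields

$$
n\le[\xi_0+o(1)]\sqrt{\frac{\eta}{2\wp(2-\eta)}}. \tag{D5}
$$

*Bright case: $\theta\to0$.* Here $\gamma_+/\theta\to1$, so $n\theta$ is bounded. Theorem 3 implies $n\theta\le\xi_0+o(1)$. Equation (D1) yields

$$
n\le[\xi_0+o(1)]\sqrt{\frac{\eta}{(1-\lambda)(2-\eta)}}. \tag{D6}
$$

### 3. Upper bounds

At fixed $\wp>0$ and finite $\chi_{\max}$, Eq. (D1) gives $\sinh\theta\ge\sqrt\omega$ and $g\ge\omega$. Neither alternative is possible, so $n$ is bounded. Equations (3) and (D4) then bound $\ell$.

Now let $\wp\to0$. It suffices to consider admissible sequences for which $\ell\sqrt\omega$ stays bounded away from zero. By Eqs. (3) and (D4), they have $n\to\infty$. Every subsequence has a further subsequence obeying Eq. (D5) or Eq. (D6), and therefore

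$$
\ell\le[\xi_0+o(1)]\frac{\ell_0}{\sqrt\omega}\,\ln\frac{\bar\eta}\eta\,\sqrt{\frac\eta{2-\eta}}.
$$

The derivative of the $\eta$-dependent factor has the sign of $\ln(\bar\eta/\eta)-(2-\eta)$. This expression decreases from $+\infty$ to a negative value on $(0,\bar\eta]$. The maximum is thus at $\eta_\circ$ and equals $\sqrt{\eta_\circ(2-\eta_\circ)}$. This proves the upper bound in Eq. (22).

For (c), the condition $\widetilde V\ge V_0>1/2$ implies $V\ge V_0$. By Eq. (C6) it also implies $\eta>\wp$, which replaces Eq. (D4). Equation (C5) excludes the bright case.

At fixed $\wp$ the dim case is excluded as well, because $\lambda\to0$ and $g\to0$ contradict Eq. (D1). Hence $n$ and $\ell$ are bounded. As $\wp\to0$, only Eq. (D5) remains, and the preceding maximization applies with $\omega=2\wp$.

### 4. Attainment

Fix $\xi\in(0,\xi_0)$ and set $\eta=\eta_\circ$. Choose $n$ to be the multiple of four nearest to

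$$
\xi\sqrt{\frac{\eta_\circ}{\omega(2-\eta_\circ)}}.
$$

If $\omega=2\wp$, take $\lambda=2\wp/[\eta_\circ(2-\eta_\circ)]$, which respects the brightness bound for small $\wp$. Equations (4)–(6) give $g\sim\sqrt{2\wp(2-\eta_\circ)/\eta_\circ}$. Thus $ng\to\xi$ and $nh\to0$. By Theorem 2 and Eq. (C3), both $V$ and $\widetilde V$ tend to $\operatorname{sech}\xi>V_0$.

If $\omega<2\wp$, take $\chi=\chi_{\max}$. Equation (6) gives $\theta\sim\sqrt{\omega(2-\eta_\circ)/\eta_\circ}$. By Theorem 3, $V\ge\operatorname{sech}n\theta\to\operatorname{sech}\xi>V_0$.

In either case, Eqs. (3) and (21) give

$$
\ell=n\ell_0(2-\eta_\circ)\sim\ell_0\,\xi\sqrt{\frac{\eta_\circ(2-\eta_\circ)}\omega}.
$$

Letting $\xi\uparrow\xi_0$ completes the proof. ∎
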